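\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Linear power corrections to jet rates in electron-positron annihilation
at NNLO and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jet rates in electron-positron annihilation are used to determine the strong coupling.
At small resolution $y$ their first power correction is proportional to $\sqrt{y}$,
with a coefficient that has so far been known only at order $\alpha_s$.
We derive its leading logarithms to all orders for the Durham and the Cambridge two-jet rate.
We also derive the next tower of logarithms, to all orders for the Cambridge algorithm
and at order $\alpha_s^2$ for the Durham algorithm.
This gives new analytic terms in the NLO and NNLO predictions for the rate of three or more jets.
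\end{abstract}

\section{The calculation}

The rate at which a third jet appears in $e^+e^-$ annihilation provides a classical measurement
of $\alpha_s$. It is known from numerical programs through order $\alpha_s^3$, which is
next-to-next-to-leading order (NNLO) for a three-jet observable \cite{GGGH,W1,W2,DD,Marcoli}.
Close to the two-jet limit such programs become sensitive to their technical cuts, as was shown
for thrust in \cite{W1}. Analytic results are most useful in this region.

We consider massless quarks produced by a virtual photon and average over the orientation of the
event. We set $Q=1$ and write
\begin{gather}
 a=\frac{\alpha_s(Q)}{2\pi},\qquad \lambda=\sqrt{y},\qquad L=-\ln y, \nonumber\\
 \beta_0=\frac{11C_A-2N_f}{6},\qquad \Delta=C_A-C_F .
\end{gather}
The coupling at the squared scale $t$ is denoted by $a(t)$.
Both jet algorithms use $y_{ij}=2\min(E_i^2,E_j^2)(1-\cos\theta_{ij})$ and recombine by adding
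four-momenta. The Durham algorithm \cite{Durham} merges the pair with the smallest $y_{ij}$ as
long as $y_{ij}<y$. The Cambridge algorithm \cite{Cambridge} selects the pair with the smallest
angle. It merges this pair if $y_{ij}<y$ and otherwise stores the softer member as a jet.

The two-jet rate has the expansion
\begin{equation}
 R_2(y)=R_2^{\rm LP}(a,L)+\sqrt{y}\,\sum_{n\ge1}a^n r_n(L)+{\cal O}(yL^k).
 \label{expansion}
\end{equation}
The rate for three or more jets is $1-R_2$, and for the Durham algorithm $dR_2/dy$ is the
$y_{23}$ distribution. Thus $r_1$, $r_2$ and $r_3$ belong to the LO, NLO and NNLO coefficients of
these observables.

The leading-power term $R_2^{\rm LP}$ has been resummed to NNLL accuracy \cite{BMMZ}.
The constant $r_1$ follows from the exact LO rate \cite{BS} and was studied in \cite{BGGR},
which is the closest earlier work. To our knowledge nothing is known about $r_n$ for $n\ge2$.
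For thrust, the leading logarithms at subleading power have been resummed in
\cite{MSVZ1,MSVZ2,Beneke22}, and Sudakov factors with the colour coefficient $C_A-C_F$ are known
there and in other processes with soft quarks \cite{LP,LNSW}.
We show that $r_n$ has degree at most $2n-2$ and calculate the coefficients of $L^{2n-2}$
and $L^{2n-3}$. For the Durham algorithm we obtain the second coefficient only for $n=2$.
The results are collected in section~\ref{sec:results}.

The derivation takes the following standard properties of perturbative QCD as input.
\begin{description}
\item{(a)} The expansion by regions \cite{BSm} applies. Real partons are collinear or soft.
In an amplitude with one soft and two energetic partons each loop is hard, collinear to one of the
energetic partons, or soft. This list is not a theorem at arbitrary loop order; see \cite{Ma}.
\item{(b)} Collinear and eikonal factorisation hold at leading power to all orders \cite{Kos,FS}.
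\item{(c)} Infrared poles exponentiate with the anomalous dimension given in eq.~(\ref{anom})
below \cite{MS,BN,GM}. They cancel against unresolved real radiation.
\end{description}
At order $a^2$ only tree and one-loop amplitudes enter. No factorisation theorem at subleading
power is assumed.

\section{Subtraction and power counting}
\label{sec:counting}

We work in $4-2\eps$ dimensions and regulate rapidity divergences with a factor
$(\nu/2E)^{\delta}$ for each emitted parton. A treatment of this type at leading power can be
found in \cite{Haag}. We choose
\begin{equation}
 \mu^2=\nu^2=y .
\end{equation}
The infrared poles of the squared $n$-parton amplitude are subtracted in the $\overline{\rm MS}$
scheme and added to the real emission. The finite remainder is called $H_n$.
A parton with transverse momentum $k_t\gg\lambda$ is vetoed. One with $k_t\ll\lambda$ cancels
against the poles, since both algorithms are recursively infrared safe \cite{CAESAR}.
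The remaining partons have $k_t\sim\lambda$. They are either soft, with energy of order $\lambda$
and a large angle, or collinear, with energy of order one and an angle of order $\lambda$.

Consider a contribution with $m$ emitted partons and $l$ loops, so that $n=m+l$.
If all partons are collinear, all energies and invariants depend only on $\lambda^2$.
This region gives integer powers of $y$, so the linear term needs a soft parton.
An integral over soft partons alone has the single scale $\lambda$ and is free of $L$.
Real emission therefore produces logarithms only through the rapidity interval between the soft
and the collinear region, at most one per parton. To obtain $m$ of them, all partons would have to
be at large rapidity, where there are no odd powers of $\lambda$. Each loop gives at most two
logarithms. The highest power of $L$ in the linear term is therefore
\begin{equation}
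 2l+m-1=2n-1-m .
 \label{counting}
\end{equation}
For the leading tower we need only $m=1$. For the next tower we need in addition the rapidity
logarithm for $m=2$.

This logarithm can be read off from the region with one soft parton $s$ of momentum $q$,
a collinear pair $i,j$ and a recoiling parton $k$. Let $P=p_i+p_j$, and let $z<1/2$ be the energy
fraction of $i$. The pair has opening angle $\theta$ and relative transverse momentum $p_\perp$,
and $\varphi$ is the azimuth between $i$ and $s$ around $\vec P$. At fixed $z$ and through relative
order $\lambda$,
\begin{equation}
 d\sigma_4=d\sigma_3(s,P,k)\;a\,\frac{d\theta^2}{\theta^2}\,dz\,\frac{d\varphi}{2\pi}\,
 {\cal P}(z)\,(1+D),
 \label{fact}
\end{equation}
where ${\cal P}$ is the splitting function and $D$ is odd under $p_\perp\to-p_\perp$.

Eq.~(\ref{fact}) needs an argument, because with $W=2P\cdot q$ the ratio $P^2/W$ is itself of order
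$\lambda$. Let $s$ be a gluon and expand first at fixed $P^2/W$, counting $q\sim p_\perp^2$.
The leading term is the eikonal factor for the total charge of the pair, for any value of $P^2/W$.
The next term has one more power of $p_\perp$. It is odd and defines $D$.
The terms after that are suppressed by the energy of $s$. They are already of order $\lambda$, so we
may take $P^2/W\to0$ in them. Collinear factorisation then identifies them with the next-to-soft
term of $d\sigma_3$. If $s$ is a quark, $d\sigma_3$ is itself of order $\lambda$ and $D$ can be
dropped. The spin correlations in a gluon splitting have no pole at $z=0$ and play no role.

The Cambridge algorithm tests the pair $i,j$ first. The event has two jets if $y_{ij}<y$ and if the
configuration $(s,P,k)$ has two jets. These conditions do not depend on $\varphi$, so $D$ integrates
to zero. Up to terms without $L$, the integral over the pair multiplies $d\sigma_3$ by
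\begin{equation}
 -\frac{a}{\eps}\left(\frac{\mu^2}{y}\right)^{\eps}\int_0 dz\,\frac{2C_P}{z}
 \left(\frac{\nu}{z}\right)^{\delta}
 =\frac{aC_P}{\eps}\left(\frac{2}{\delta}-L\right)+\dots ,
\end{equation}
where $C_P$ is the Casimir of the parent. The pole in $\delta$ cancels against the region with two
soft partons. The term $L/\eps$, summed over the two energetic partons, cancels the corresponding
pole of the one-loop amplitude. No finite logarithm is left.

Loops do not change this conclusion. The factorisation and the symmetry in $p_\perp$ hold to all
orders, and the coefficient of $1/z$ is the soft-gluon current, which has no large logarithms at
$\mu\sim k_t$. For the first two towers we thus have
\begin{equation}
 R_2^{\rm Cam}\Big|_{\sqrt y}=\int d\phi_3\;H_3(\mu^2=y)\,\Theta(y_3<y)\,\Big|_{\sqrt y},
 \label{master}
\end{equation}
where $y_3$ is the smallest $y_{ij}$ of the three partons. The two algorithms coincide for three
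partons. By eq.~(\ref{counting}) they have the same leading tower.

\section{Virtual corrections}

Let $\alpha$ and $\beta$ be the invariants which the soft parton forms with the two energetic
partons. If the soft parton is a quark or antiquark, $\alpha$ is its invariant with the gluon.
To the order needed, the Born cross sections are
\begin{equation}
 d\sigma_g=aC_F\,\frac{2(1-\alpha-\beta)}{\alpha\beta}\,d\alpha\,d\beta,
 \qquad
 d\sigma_q=aC_F\,\frac{d\alpha\,d\beta}{\alpha}
 \label{born}
\end{equation}
for a soft gluon and a soft quark, respectively.

Hard, collinear and soft loops scale as $1$, $\alpha^{-\eps}$ or $\beta^{-\eps}$, and
$(\alpha\beta)^{-\eps}$. The bare $l$-loop term is therefore a sum of monomials
$\alpha^{m_1-i\eps}\beta^{m_2-j\eps}$ with integers $m_1,m_2\ge-1$ and $0\le i,j\le l$.
We need those with $m_1+m_2\le-1$. Each of them has a collinear pole and is thus contained in a
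leading-power collinear limit. For a soft gluon the two limits are related by symmetry.
For a soft quark there is no pole in $\beta$, since $\gamma^*\to gg$ vanishes.

It is therefore sufficient to take $\alpha\to0$, where $\beta$ becomes the momentum fraction $z$ of
the soft parton. In this limit the bare squared amplitude is the product of the Born term, the squared
quark form factor and a function
\begin{equation}
 T=1+\sum_{l\ge1}a_0^l\,\alpha^{-l\eps}\sum_{r\ge0}z^r\sum_{j=0}^{l}c_{lrj}(\eps)\,z^{-j\eps},
 \label{T}
\end{equation}
where $a_0$ is the bare coupling.

The logarithms of $T$ are constrained by its poles. The idea of using the cancellation of poles
between regions in this way is taken from \cite{Vogt,MRSTZ,Beneke20}.
Call a series in $a_0$ \emph{admissible} if its coefficient at order $l$ is $\alpha^{-l\eps}$ times a
linear combination of $1,z^{-\eps},\dots,z^{-l\eps}$. Admissible series are closed under sums,
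products and inverses. They have the following property:
\begin{quote}
If an admissible series is finite for $\eps\to0$ when expressed through $a(\alpha)$, then its
coefficient at order $l$ is a polynomial in $\ln z$ of degree at most $l$.
\end{quote}
Indeed, the relation between $a_0\alpha^{-\eps}$ and $a(\alpha)$ does not involve $z$.
The coefficient at order $l$ is therefore annihilated by
$\prod_{j=0}^{l}(\partial/\partial\ln z+j\eps)$. Its limit for $\eps\to0$ is then annihilated by
$(\partial/\partial\ln z)^{l+1}$.

To apply this we have to remove the poles of $T$. They are determined by
\begin{equation}
 \frac{d\ln H_3}{d\ln\mu^2}=(2\Gamma_q-\Gamma_g)\ln\frac{s_{q\bar q}}{\mu^2}
 +\Gamma_g\ln\frac{s_{qg}s_{\bar qg}}{\mu^4}+\gamma_3,
 \qquad
 \frac{d\ln H_2}{d\ln\mu^2}=2\Gamma_q\ln\frac{1}{\mu^2}+\gamma_2 .
 \label{anom}
\end{equation}
Here $\Gamma_q,\Gamma_g,\gamma_2,\gamma_3$ are series in $a(\mu^2)$ which start with
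$C_F$, $C_A$, $-3C_F$ and $-3C_F-\beta_0$ times the coupling.
We divide $H_3$ by $H_2$ and by the Born coupling. Up to a constant of order $a^2$, the anomalous
dimension of this ratio is
\begin{align}
 \mbox{soft gluon:}\quad&\Gamma_g\ln\frac{z\alpha}{\mu^2}+(2\Gamma_q-\Gamma_g)\ln(1-z),
 \nonumber\\
 \mbox{soft quark:}\quad&2(\Gamma_g-\Gamma_q)\ln\frac{\alpha}{\mu^2}
 +(2\Gamma_q-\Gamma_g)\ln\frac{z\alpha}{\mu^2}+\Gamma_g\ln(1-z).
 \label{anomT}
\end{align}
A term $\Gamma\ln(s/\mu^2)+\gamma$ produces the same poles as the function \cite{MS}
\begin{equation}
 E(s)=\exp\left\{-\int_0^s\frac{dt}{t}
 \left[\Gamma(\bar a(t))\ln\frac{s}{t}+\gamma(\bar a(t))\right]\right\},
\end{equation}
where $\bar a(t)$ is the running coupling in $4-2\eps$ dimensions.
The range $t<\mu^2$ gives the poles and the range $t>\mu^2$ gives the finite part.
Since $\bar a(t)$ is a power series in $a_0t^{-\eps}$, both $E(\alpha)$ and $E(z\alpha)$ are
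admissible at each order in $z$.

We assign the constant and the terms with $\ln(1-z)$ to $E(z\alpha)$.
Then $T/E(z\alpha)$ is finite for a soft gluon, and $T/[E(\alpha)E(z\alpha)]$ is finite for a soft
quark. By the property above, each power of $z$ in these ratios has at most $l$ logarithms at $l$
loops. Moreover $z\alpha\sim y$, so the finite part of $E(z\alpha)$ has no large logarithms.
All double logarithms are thus contained in $H_2$ and $E(\alpha)$. Of the finite ratios we need only
the single logarithm at one loop, because their higher terms are at most of order $a^2L^2$.

This logarithm follows from the one-loop splitting amplitude \cite{BDKS,KU}.
In the form of eq.~(3.17) of \cite{ST}, and up to a normalisation $1+{\cal O}(\eps^2)$ and a finite
rational term, the one-loop part of $T$ is
\begin{equation}
 -\frac{a}{\eps^2}\left(\frac{\mu^2}{\alpha}\right)^{\eps}
 \left[C_A\left(\frac{z_q}{z_g}\right)^{\eps}\frac{\pi\eps}{\sin\pi\eps}
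 +\sum_{k\ge1}\eps^k\left[(1+(-1)^k)C_A-2C_F\right]{\rm Li}_k\!\left(-\frac{z_g}{z_q}\right)\right],
\end{equation}
with $z_q+z_g=1$. Apart from a constant, its finite part is $a$ times
\begin{equation}
 -\frac{C_A}{2}\ln^2\frac{\alpha z_g}{\mu^2z_q}-2C_F\ln z_q\ln\frac{\alpha}{\mu^2}
 -2\Delta\,{\rm Li}_2\!\left(-\frac{z_g}{z_q}\right).
\end{equation}
Omitting terms without logarithms, the two limits are
\begin{align}
 z_g=z\to0:\quad&-\frac{C_A}{2}\ln^2\frac{z\alpha}{\mu^2}
 +z\left[2C_F\ln\frac{\alpha}{\mu^2}-C_A\ln\frac{z\alpha}{\mu^2}\right],\nonumber\\
 z_q=z\to0:\quad&-\Delta\ln^2\frac{\alpha}{\mu^2}
 +\left(\frac{C_A}{2}-C_F\right)\ln^2\frac{z\alpha}{\mu^2}.
\end{align}
The double logarithms agree with eq.~(\ref{anomT}). For a soft quark there is no further logarithm.
For a soft gluon there is the term $2C_F\beta\ln(\alpha/y)\simeq C_F\beta L$, together with its
mirror image from the other collinear limit. We arrive at
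\begin{align}
 d\phi_3H_3&=d\sigma_g\,\frac{a(y)}{a}\,H_2\,\bigl[1+aC_F(\alpha+\beta)L\bigr],
 \label{Hg}\\
 d\phi_3H_3&=d\sigma_q\,\frac{a(y)}{a}\,H_2\,
 \exp\left[-2\Delta\int_y^{\alpha}\frac{dt}{t}\,a(t)\ln\frac{\alpha}{t}\right].
 \label{Hq}
\end{align}
The relative corrections are of order $a$ and $a^2L^2$.
The exponential in eq.~(\ref{Hq}) is the soft-quark Sudakov factor of \cite{MSVZ2,Beneke22,LNSW}.

With one-loop running and to the same accuracy,
\begin{gather}
 \frac{a(y)}{a}H_2=e^{-aC_FL^2}\left[1+(3C_F+\beta_0)aL-\frac23\beta_0C_Fa^2L^3\right],\\
 2\int_y^{\alpha}\frac{dt}{t}\,a(t)\ln\frac{\alpha}{t}
 =\frac{aL^2}{4}+aL\ln\frac{\alpha}{\lambda}+\frac{5}{24}\beta_0a^2L^3 .
 \label{sud}
\end{gather}

\section{Phase space integration}

We set $x=\alpha+\beta$ and $v=\alpha/x$, and abbreviate $\xi=\ln(1+\sqrt2)$.
The linear terms have power divergences at small angles, but no logarithmic ones.
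The rapidity regulator defines them by analytic continuation, for example
$\int_0^{1/2}dv\,v^{-3/2}=-2\sqrt2$. This convention applies to all integrals below.

For a soft gluon with $\alpha<\beta$ we have $y_3=\alpha x/(1-\beta)$. The two-jet condition becomes
\[
 x<\frac{\lambda}{\sqrt v}\left[1-\frac{x(1-v)}{2}\right],
\]
and the measure is $d\alpha\,d\beta/(\alpha\beta)=dx\,dv/[xv(1-v)]$.
Both the factor $1-x$ in eq.~(\ref{born}) and the shift of the boundary give a linear term.
Adding the two hemispheres we obtain $aC_F\lambda c_g$ with
\begin{equation}
 c_g=-4\int_0^{1/2}\frac{dv}{v^{3/2}}\left(\frac{1}{1-v}+\frac12\right)=12\sqrt2-8\xi .
\end{equation}

All other terms are already of order $\lambda$, so for them $y_3=x\min(\alpha,\beta)$.
They follow from
\begin{align}
 I(p)&=\frac1\lambda\int\frac{d\alpha\,d\beta}{\alpha}\left(\frac{\alpha}{\lambda}\right)^p
 \Theta(y_3<y)\nonumber\\
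 &=\frac{1}{1+p}\left[-\frac{2^{(3-p)/2}}{1-p}
 +\int_0^{1/2}dv\,v^{-(1+p)/2}(1-v)^{p-1}\right].
\end{align}
The soft quark and the soft antiquark together give
\begin{equation}
 c_q=2I(0)=4\xi-4\sqrt2 .
\end{equation}
The sum $c_g+c_q=8\sqrt2-4\xi$ reproduces the LO result, eq.~(25) of \cite{BGGR}, where the
complementary rate is given.

The logarithm in eq.~(\ref{Hg}) is weighted with $2/\alpha+2/\beta$ and has the coefficient
$4I(0)=2c_q$. The term $\ln(\alpha/\lambda)$ in eq.~(\ref{sud}) requires $d_q=2I'(0)$.
With $v=\tanh^2w$ the derivative of the remaining integral is
$-2\int_0^{\xi}dw\,\ln(\frac12\sinh2w)$. Hence
\begin{equation}
 d_q=2\sqrt2\ln2-4\xi-4\xi^2+8\xi\ln2+\frac{\pi^2}{6}-{\rm Li}_2(17-12\sqrt2).
\end{equation}
The numerical values are $c_g=9.9196$, $c_q=-2.1314$ and $d_q=1.8304$.

\section{Clustering corrections}

The Durham algorithm may merge $s$ with $i$ or $j$ before it merges the pair.
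This introduces a dependence on $\varphi$ and leaves a rapidity logarithm, which we calculate at
order $a^2$. The difference between the two algorithms is infrared finite, so we work in four
dimensions. We need the coefficient of $dz/z$ in the term of order $\lambda$ of eq.~(\ref{fact}).
It is multiplied by $\int_\lambda^1dz/z=L/2$. Terms $dz/z^2$ are power divergent and give no
logarithm.

Let $\chi$ be the angle between $s$ and $\vec P$. We use the variables
\begin{gather}
 S=\sin\frac\chi2,\qquad C=\cos\frac\chi2,\qquad \kappa=\sqrt{y_{ij}}\simeq\frac{z\theta}{2},
 \qquad t=\frac{xS}{\kappa},\qquad u=tC,\nonumber\\
 f=\sqrt{1+2u\cos\varphi+u^2},
\end{gather}
where $x=2E_s$. From $\beta=xC^2/(1-xS^2)$ one finds
\begin{equation}
 d\sigma_g=2aC_F(1-x)\frac{dx}{x}\frac{dS^2}{S^2C^2}.
\end{equation}
Similarly, $d\sigma_q=aC_F\,dx\,dS^2/S^2$ if the parent of the pair is the gluon.
Otherwise $S^2$ in the denominator is replaced by $C^2$.

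We first determine $D$. The leading correction in the multipole expansion \cite{BCDF} couples the
soft gluon to the colour dipole moment of the pair. This moment is proportional to
$(1-z){\bf T}_i-z{\bf T}_j$ times the transverse separation $i\partial$, where
$\partial=\partial/\partial p_\perp$. Let $V$ be the splitting vertex, which is linear in $p_\perp$.
The wave function of the pair at light-cone time $\tau$ is $\psi=V(e^{-iP^2\tau}-1)/P^2$.
The dipole amplitude is proportional to
\begin{equation}
 \int_0^\infty d\tau\,e^{i(W+P^2)\tau}\,i\partial\psi
 =-\frac{P^2\,\partial(V/P^2)}{W(W+P^2)}-\frac{V\,\partial P^2}{P^2W^2}.
\end{equation}
For $W\ll P^2$ this tends to $-V\partial P^2/(P^2W^2)$ and must reproduce the term of order $\theta$
in the eikonal current. That term changes the cross section by the relative amount
\[
 \theta\cos\varphi\,\frac{C}{S}\,
 \frac{[(1-z){\bf T}_i-z{\bf T}_j]\cdot({\bf T}_i+{\bf T}_j)}{C_F}.
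\]
In our case $W\gg P^2$, and the limit is $-\partial V/W^2$. Summed over helicities,
${\rm Re}\,V^*\partial V=|V|^2p_\perp/p_\perp^2$, whereas $\partial P^2/P^2=2p_\perp/p_\perp^2$.
The interference is therefore one half of the eikonal one:
\begin{equation}
 D=\kappa\cos\varphi\,\frac{C}{S}\,\frac{\rho-z}{z},\qquad
 \rho=\begin{cases}C_A/(2C_F)&\mbox{if $i$ is the gluon,}\\
 1-C_A/(2C_F)&\mbox{if $i$ is the quark.}\end{cases}
\end{equation}
The same factor $1/2$ appears in the double-soft current \cite{CG} at large rapidity separation.

We turn to the algorithm. The angles of $s$ with $i$ and $j$ are $\chi-(1-z)\theta\cos\varphi$ and
$\chi+z\theta\cos\varphi$, and $s$ is equidistant from $P$ and $k$ at $S^2=1/2+x/4$.
The parton $s$ is merged with $i$ in the first step if $y_{si}$ is smaller than $y_{sj}$, $y_{ij}$
and $y_{sk}$. To first order in $\kappa$ these three conditions read
\begin{gather}
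 \cos\varphi>\kappa\,\frac{1-2z}{z}\cot\chi,\qquad
 t<1+\kappa\,\frac{1-z}{z}\,\frac{C}{S}\cos\varphi,\nonumber\\
 S^2<\frac12+\kappa\left(\frac{t}{4S}+\frac{1-z}{2z}\cos\varphi\right).
 \label{bounds}
\end{gather}
The Cambridge condition $\kappa<\lambda$ is then replaced by $\kappa'<\lambda$, where $\kappa'$ is
the energy of the merged parton times its angle with $j$:
\begin{align}
 \kappa'&=\left(1+\frac{2S^2x}{z}\right)\bigl|(1+x\cos\chi)\,\vec\kappa+\vec q_\perp\bigr|
 \nonumber\\
 &=\kappa f\left[1+\kappa\,\frac{2St}{z}
 +\kappa\,\frac{t\cos\chi}{S}\,\frac{1+u\cos\varphi}{f^2}\right].
 \label{kprime}
\end{align}
Here $\vec\kappa$ points from $j$ to $i$ and $|\vec q_\perp|=\kappa u$.
If $s$ is merged with $j$, then $\cos\varphi<0$ and $\kappa'=\kappa(1-zu\cos\varphi+\dots)$.
Because of the factor $z$, this case contributes only together with the $1/z$ term of $D$.
In all other cases the two algorithms agree through order $\lambda$.

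Every correction is proportional to $\kappa$. Corrections to the weight and to the boundaries lead to
\[
 \int d\kappa\,\bigl[\Theta(\kappa f<\lambda)-\Theta(\kappa<\lambda)\bigr]
 =\lambda\left(\frac1f-1\right),
\]
and a relative change $\kappa g$ of $\kappa'$ gives $-\lambda g/f$.
The integrals over $t$ are elementary. For the last term of eq.~(\ref{kprime}) one uses
$(1+u\cos\varphi)/f^3=\partial_u(u/f)$.
With $\langle\dots\rangle=\int_{-\pi/2}^{\pi/2}d\varphi/(2\pi)\dots$ and $f_1=f|_{u=C}$, the results
involve
\begin{align}
 G&=\left\langle\frac1C\ln\frac{C+\cos\varphi+f_1}{1+\cos\varphi}-1\right\rangle,&
 \Psi&=-\left\langle\cos\varphi\,\ln\frac{1+C\cos\varphi+f_1}{2}\right\rangle,\nonumber\\
 \Phi_0&=\left\langle\frac{1}{f_1}\right\rangle,\qquad
 \Phi_1=\left\langle\cos\varphi\left(\frac1{f_1}-1\right)\right\rangle,&
 \Lambda&=\ln\frac{1+\sqrt{1+C^2}}{2}.
\end{align}
For a soft gluon the two hemispheres give
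\begin{equation}
 8a^2C_F\lambda\int dz\,\sum_{i=g,q}{\cal P}_i(z)\sum_{r=1}^9w_r(z)M_r,
 \label{gluonsum}
\end{equation}
with ${\cal P}_g=C_F(2/z-2+z)$ and ${\cal P}_q=C_F(1+z^2)/(1-z)$.
The weights $w_r$ and the integrals $M_r$ are listed in table~\ref{tab}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c l c l r}
\hline
$r$&origin&$w_r$&$M_r$&value\\
\hline
1&factor $1-x$&$1$&$-2\int G/(S^2C^2)$&$-0.224$\\
2&dipole term $D$&$(\rho-z)/z$&$2\int\Psi/(S^2C)$&$0.510$\\
3&first correction to $\kappa'$&$1/z$&$-4\int(G+\frac12)/C^2$&$-1.362$\\
4&second correction to $\kappa'$&$1$&$-2\int(C^2-S^2)\Phi_0/(S^2C^2)$&$1.209$\\
5&boundary in $\varphi$&$(1-2z)/z$&$\frac1\pi\int(C^2-S^2)\Lambda/(S^2C^3)$&$-0.147$\\
6&boundary in $t$&$(1-z)/z$&$2\int\Phi_1/(S^2C)$&$0.371$\\
7&boundary in $S$, first term&$1$&$\sqrt2\,G|_{C=1/\sqrt2}$&$-0.134$\\
8&boundary in $S$, second term&$(1-z)/z$&$2\Psi|_{C=1/\sqrt2}$&$-0.291$\\
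9&merging with $j$&$\rho$&$\frac12\int1/S^2$&$-1/\sqrt2$\\
\hline
\end{tabular}
\caption{The terms in eq.~(\ref{gluonsum}). The symbol $\int$ stands for $\int_0^{1/\sqrt2}dS$.
The values were obtained by hand, with a three-point Gauss rule in $\varphi$ and cubic interpolation
in $C$.}
\label{tab}
\end{table}

For a soft quark or antiquark only the leading form $\kappa'=\kappa f$ and the pole $2C_P/z$ are
needed. The contribution is $16a^2C_F\lambda\,(C_AN_A+C_FN_F)\int dz/z$ with
\begin{equation}
 N_A=\int_0^{1/\sqrt2}dS\,\frac{G}{S^2}=0.212,\qquad
 N_F=\int_0^{1/\sqrt2}dS\,\frac{G}{C^2}=-0.100 .
\end{equation}
Collecting the coefficient of $dz/z$ we find $r_2^{\rm Dur}-r_2^{\rm Cam}=C_FKL+{\cal O}(1)$, where
\begin{align}
 K&=4C_F\bigl[2(M_1+M_4+M_7)-M_2-M_3-5M_5-3(M_6+M_8)+2N_F\bigr]\nonumber\\
 &\quad+C_A\bigl[8N_A-2\sqrt2-6M_2\bigr]\nonumber\\
 &\approx 11.39\,C_F-4.19\,C_A .
 \label{K}
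\end{align}

There are two checks. At leading power the same formulae contain
$\int_0^1(du/u)\langle-\ln f\rangle=-\pi^2/32$. Integrating over $\lambda/z<S<1$ and $\lambda<z<1$
gives $-\pi^2a^2C_F^2L^2/8$, the known Durham clustering term \cite{BSZ}.

Secondly, we may measure $\chi$ and $\varphi$ from $j$ instead of $\vec P$.
Then $M_4$ is absent, the weights $w_5$ and $w_6$ become $1/z$, and $w_8$ becomes $(1+z)/z$.
The measure acquires the factor $1+2\kappa\cos\varphi\,(C/S-S/C)$. The sum is unchanged if
\begin{equation}
 M_4=2M_2+2M_5+M_6+2M_8-4\int_0^{1/\sqrt2}dS\,\frac{\Psi}{C^3}.
\end{equation}
The two sides evaluate to $1.2086$ and $1.2087$.

\section{Results}
\label{sec:results}

Inserting eqs.~(\ref{Hg}) and (\ref{Hq}) into eq.~(\ref{master}) gives
\begin{align}
 R_2^{\rm Cam}\Big|_{\sqrt y}&=\sqrt y\,aC_F\,e^{-aC_FL^2}\Bigg\{
 \left[1+(3C_F+\beta_0)aL-\frac23\beta_0C_Fa^2L^3\right]
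 \left[c_g+c_q\,e^{-a\Delta L^2/4}\right]\nonumber\\
 &\qquad+2c_qC_F\,aL
 -\Delta\left[d_q\,aL+\frac{5}{24}c_q\beta_0a^2L^3\right]e^{-a\Delta L^2/4}\Bigg\}.
 \label{result}
\end{align}
This formula contains all terms $\sqrt y\,a^nL^{2n-2}$ and $\sqrt y\,a^nL^{2n-3}$, with full colour
dependence. The leading tower holds for the Durham algorithm as well:
\begin{equation}
 r_n=C_F\,\frac{(-L^2)^{n-1}}{(n-1)!}\left(c_gA_g^{n-1}+c_qA_q^{n-1}\right)+{\cal O}(L^{2n-3}),
 \qquad A_g=C_F,\quad A_q=\frac{3C_F+C_A}{4}.
 \label{LL}
\end{equation}
The linear term is thus not proportional to the leading-power Sudakov factor.
The soft-quark part has a larger exponent.

The NLO coefficient is
\begin{align}
 \frac{r_2}{C_F}&=-\left[(9\sqrt2-5\xi)C_F-(\sqrt2-\xi)C_A\right]L^2\nonumber\\
 &\quad+\left[(3C_F+\beta_0)(c_g+c_q)+2C_Fc_q-\Delta d_q+K\right]L+{\cal O}(1),
\end{align}
with $K=0$ for the Cambridge algorithm and $K$ from eq.~(\ref{K}) for the Durham algorithm.
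The NNLO coefficient for the Cambridge algorithm is
\begin{align}
 \frac{r_3}{C_F}&=\frac12\left(c_gA_g^2+c_qA_q^2\right)L^4
 -\Big[(3C_F+\beta_0)(c_gA_g+c_qA_q)+\frac23\beta_0C_F(c_g+c_q)\nonumber\\
 &\qquad+2C_F^2c_q-\Delta A_qd_q+\frac{5}{24}\beta_0\Delta c_q\Big]L^3+{\cal O}(L^2).
\end{align}
For three colours and $N_f=5$ we have $r_1=10.38$ and
\begin{align}
 r_2^{\rm Cam}&=-12.66\,L^2+69.70\,L+{\cal O}(1),&
 r_3^{\rm Cam}&=7.405\,L^4-113.6\,L^3+{\cal O}(L^2),\nonumber\\
 r_2^{\rm Dur}&=-12.66\,L^2+73.2\,L+{\cal O}(1),&
 r_3^{\rm Dur}&=7.405\,L^4+{\cal O}(L^3).
\end{align}
The two logarithms in $r_2$ have opposite signs and cancel at $y\approx(3\mbox{--}4)\cdot10^{-3}$.
At LEP values of $y$ the leading logarithm alone is therefore not a good estimate.
The coefficients $r_2$ and $r_3$ also give the leading dependence on the cut if $y_{23}$ is used as a
slicing variable for the total cross section at orders $\alpha_s^2$ and $\alpha_s^3$.

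We have not determined the $L^3$ term of $r_3^{\rm Dur}$, which requires the one-loop correction to
the dipole term $D$. The exclusive three-jet rate requires in addition the linear term of the rate for
four or more jets. The new coefficients have not been compared with a numerical program.

\end{document}
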